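\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\rel}{\|E\|_{A,S,\bar\lambda}}

\begin{document}

\title[A short proof of the Tran--Vu bound]{A short proof of the Tran--Vu bound with relative strength: Perturbation of eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tran and Vu proved a Davis--Kahan type theorem in which the noise is measured mainly by its action on the relevant eigenvectors, and in which the spectral gap may be far smaller than the norm of the noise. Their proof is a long combinatorial analysis of a series of contour integrals.

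We give a short and elementary proof. It consists of one weighted resolvent estimate and one explicit approximate eigenvector, and uses no series, integrals or combinatorics.

The same argument gives the bound in the Frobenius norm, with smaller constants. It also shows that, whenever the bound is nontrivial, the perturbed eigenvalues inside the contour have the same indices as the original ones.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perturbation bounds with relative strength}
Consider a real symmetric $n\times n$ matrix $A$ and a perturbation $\tilde A=A+E$, where the noise $E$ is also real and symmetric. Write $\lambda_1\ge\dots\ge\lambda_n$ for the eigenvalues of $A$, and fix corresponding orthonormal eigenvectors $u_1,\dots,u_n$. Define $\tilde\lambda_i$ and $\tilde u_i$ in the same way for $\tilde A$. For a set $S$ of indices, we wish to compare
\[
\Pi_S:=\sum_{i\in S}u_iu_i^T\qquad\text{and}\qquad \tilde\Pi_S:=\sum_{i\in S}\tilde u_i\tilde u_i^T .
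\]

The classical estimates see the noise only through $\|E\|$. Tran and Vu \cite{TV} showed that $\|E\|$ can largely be replaced by a quantity which they call the \emph{relative strength}, and which is often much smaller, for example when $E$ is random. The purpose of this paper is to prove their main theorem, in full generality, by a few steps of linear algebra.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $M-z$ for $M-zI$.

\subsection{The Davis--Kahan bound in residual form}
Suppose that $|\tilde\lambda_j-\theta|\ge g>0$ for all $j\notin S$. Expanding an arbitrary vector $v$ in the basis $(\tilde u_j)$ gives
\begin{equation}\label{DK}
\|(I-\tilde\Pi_S)v\|\le \frac{\|(\tilde A-\theta)v\|}{g}.
\end{equation}
This is the one-vector case of the Davis--Kahan $\sin\theta$ theorem \cite{DK}. Taking $v=u_k$ and $\theta=\lambda_k$ gives the familiar bound $\|E\|/g$, which says nothing when the noise exceeds the gap. Our proof follows the same pattern, with a better norm on the right-hand side and a better pair $(v,\theta)$.

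\section{Perturbation bounds for eigenspaces}\label{sec:main}

\subsection{The theorem of Tran and Vu}
Let $S\subset\{1,\dots,n\}$ have $p$ elements, where $1\le p<n$. Put $\Lambda_S:=\{\lambda_i:i\in S\}$ and assume that
\[
\delta:=\min_{i\in S,\ j\notin S}|\lambda_i-\lambda_j|>0 .
\]
Fix a number $\bl\ge\delta$ and a set $N$ of $r$ indices such that
\[
\dist(\lambda_j,\Lambda_S)\ge\bl\qquad\text{for all } j\notin N .
\]
Necessarily $S\subset N$. We call the indices in $N$ \emph{near} and the others \emph{far}. In \cite{TV}, $\delta$ and $N$ are written $\delta_S$ and $N_{\bl}(S)$, and the last inequality is strict; we do not need strictness.

\begin{definition}\label{def:xyw}
For $k\in S$, let $R_k:=\sum_{l\notin N}\frac{u_lu_l^T}{\lambda_k-\lambda_l}$. Set
\begin{itemize}
\item $x:=\max|u_i^TEu_j|$, over $i,j\in N$;
\item $y:=\max|u_i^TER_kEu_j|$, over $k\in S$ and distinct $i,j\in N$ (with $y:=0$ if $r=1$);
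\item $w:=\max\|Eu_i\|$, over $i\in N$.
\end{itemize}
The \emph{relative strength} of $E$ is $\rel:=\sqrt r\,(x+y)$.
\end{definition}

Let $\Gamma$ be any simple closed contour that encloses $\lambda_i$ exactly when $i\in S$, stays at distance at least $\delta/2$ from every eigenvalue of $A$, and stays at distance at least $\bl/2$ from every $\lambda_j$ with $j\notin N$. Let $\tilde S$ be the set of indices $i$ for which $\tilde\lambda_i$ lies inside $\Gamma$. The following is the main result of \cite{TV}, where it is Theorem~2.4.

\begin{theorem}[Tran--Vu]\label{thm:TV}
Under the assumption
\[
(\mathbf{D0}):\qquad \delta\ge\max\Big\{12rx,\ \frac{144rw^2}{\bl}\Big\},
\]
one has
\begin{equation}\label{TVbound}
\|\tilde\Pi_{\tilde S}-\Pi_S\|\le 12\sqrt p\,\frac{\rel}{\delta}+12\sqrt p\,\frac{\|E\|}{\bl}.
\end{equation}
\end{theorem}

\subsection{A stronger statement}
We will prove the following.

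\begin{theorem}\label{thm:main}
Assume $\mathbf{D0}$ and $\|E\|\le\bl/12$. Then $\tilde S=S$ for every contour $\Gamma$ as above, and
\begin{equation}\label{mainbound}
\|\tilde\Pi_S-\Pi_S\|_F\le 6\sqrt p\,\frac{\rel}{\delta}+3\sqrt p\,\frac{\|E\|}{\bl}.
\end{equation}
\end{theorem}

Theorem \ref{thm:TV} follows at once. If $\|E\|\le\bl/12$, use Theorem \ref{thm:main} and $\|\cdot\|\le\|\cdot\|_F$. Otherwise, as observed in \cite{TV}, the right-hand side of \eqref{TVbound} exceeds $1$, while a difference of two orthogonal projections has norm at most $1$.

The possibility that $\tilde S\ne S$ is left open in \cite{TV}. Theorem \ref{thm:main} excludes it whenever \eqref{TVbound} is nontrivial. In particular, the contour can be dropped from the statement: under $\mathbf{D0}$ alone, \eqref{TVbound} holds for $\tilde\Pi_S-\Pi_S$.

\subsection{The structure of the paper}
Section \ref{sec:related} discusses earlier work, and Section \ref{sec:method} explains the idea. The complete proof is in Sections \ref{sec:proof} and \ref{sec:lemmas}. It can be read directly after this section, and takes for granted only the spectral theorem and the continuity of ordered eigenvalues. Section \ref{sec:ext} contains a further refinement.

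\section{Related results}\label{sec:related}

\noindent\emph{Comparison with the original proof.}
The only earlier proof of Theorem \ref{thm:TV} known to us is the one in \cite[Sections 7--8, Appendices B--C]{TV}. It expands the Riesz projection into an infinite series and splits the $s$th term into $2^{s+1}$ products of near and far factors. The resulting integrals are evaluated as sums over bipartite graphs, and three types of products are then estimated separately. We keep the parameters of \cite{TV} and its division into near and far indices, but use none of its lemmas. Tran and Vu also have a shorter bootstrapping argument \cite{TVmod}. It yields a different bound and needs a gap larger than $\|E\|$, so it does not give Theorem \ref{thm:TV}.

\medskip
\noindent\emph{Comparison with weighted perturbation theory.}
Multiplying the noise on both sides by inverse square roots of spectral distances is a known device; see Mas and Ruymgaart \cite{MR}, Jirak and Wahl \cite{JW1,JW2}, and Wahl \cite{Wahl}. This is the work closest to ours, and Lemma \ref{lem:res} is a version of that device with just two weights.

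The weighting is not enough by itself. The bounds in \cite[Proposition 1]{JW2} involve the norm of the weighted noise and its square. Under $\mathbf{D0}$, this norm can remain of constant order while the right-hand side of \eqref{TVbound} tends to zero; see Section \ref{sec:method}. For one simple eigenvalue, Wahl \cite[Section 2.3]{Wahl} has finer bounds, which he derives from the full perturbation series.

\medskip
\noindent\textbf{Other related works.}
Our approximate eigenvector is the textbook first-order Rayleigh--Schr\"odinger correction \cite[Chapter II]{Kato}, restricted to the far directions. Eliminating far directions in this way is also the idea behind the Schrieffer--Wolff transformation \cite{SW} and the Feshbach--Schur method \cite{DSS}. Following eigenvalues along the path $A+tE$ is classical as well. Residual bounds involving both a small and a large gap were obtained by Nakatsukasa \cite{Nak} for Ritz vectors. For low-rank $A$ and random $E$, related bounds are due to O'Rourke, Vu and Wang \cite{OVW} and to Liu, Wang and Wang \cite{LWW}; these are probabilistic statements. Our contribution is the combination of the weighting with the corrected vector, which replaces the whole expansion in \cite{TV}.

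\section{The method of weighted residuals}\label{sec:method}

Let
\[
P:=\sum_{i\in N}u_iu_i^T,\qquad Q:=I-P,\qquad \kappa:=\sqrt{\delta/\bl}\le 1,\qquad W:=P+\kappa Q .
\]
Thus $W$ fixes the near directions and shrinks the far ones, and $\|W\|\le1$.

\subsection{Weighting the residual}
The hypotheses of Theorem \ref{thm:main} say precisely that
\begin{equation}\label{hyp}
rx\le\frac{\delta}{12},\qquad \kappa\sqrt r\,w\le\frac{\delta}{12},\qquad \kappa^2\|E\|\le\frac{\delta}{12}.
\end{equation}
The three left-hand sides bound the near, mixed and far blocks of $WEW$. So the weighted noise $WEW$ is smaller than the gap, even when $E$ is not. As a result, \eqref{DK} holds with $g$ of order $\delta$ and with the weighted residual $W(\tilde A-\theta)v$ on the right.

\subsection{Correcting the eigenvector}
The choice $v=u_k$ is still too crude. Take $A=\operatorname{diag}(\bl,\bl-\delta,0)$, $S=\{1\}$, $N=\{1,2\}$, and $E=\epsilon(u_1u_3^T+u_3u_1^T)$ with $\epsilon^2=\delta\bl/288$. Then $x=y=0$, Assumption $\mathbf{D0}$ holds, and the right-hand side of \eqref{TVbound} is $\kappa/\sqrt2$. However, $\|WEu_1\|/\delta=\|WEW\|/\delta=1/\sqrt{288}$, no matter how small $\kappa$ is.

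The loss comes from the far part $QEu_k$ of the residual. We cancel it by adding $R_kEu_k$ to $u_k$, at a cost of at most $\|E\|/\bl$. The near coordinates of the new residual are controlled by $x$ and $y$, except for one diagonal term, which we absorb into $\theta$. This explains why only distinct $i,j$ appear in the definition of $y$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We assume \eqref{hyp} in this section and the next.

\subsection{The main lemmas}
Call a real number $z$ \emph{safe} if
\[
|z-\lambda_i|\ge\delta/2\ \text{ for all } i\in N,\qquad |z-\lambda_j|\ge\bl/2\ \text{ for all } j\notin N .
\]

\begin{lemma}\label{lem:res}
Let $z$ be safe. Then for no $i$ does $z$ lie in the closed interval with endpoints $\lambda_i$ and $\tilde\lambda_i$. Moreover, for every vector $h$,
\[
\|(\tilde A-z)^{-1}h\|\le\frac3\delta\,\|Wh\| .
\]
\end{lemma}

\begin{lemma}\label{lem:sin}
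Let $k\in S$ and $|\theta-\lambda_k|<\delta/2$. Then, for every vector $v$,
\[
\|(I-\tilde\Pi_S)v\|\le\frac{3\sqrt2}{\delta}\,\|W(\tilde A-\theta)v\| .
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main} using the lemmas}
Every real point of $\Gamma$ is safe. By Lemma \ref{lem:res}, the segment from $\lambda_i$ to $\tilde\lambda_i$ does not meet $\Gamma$, so its endpoints lie on the same side of $\Gamma$. Hence $\tilde S=S$.

Now fix $k\in S$ and define
\[
f_k:=R_kEu_k,\qquad s:=u_k^TEf_k,\qquad h:=(\tilde A-\lambda_k-s)(u_k+f_k).
\]
Since $\|R_k\|\le1/\bl$ and $w\le\|E\|\le\bl$, we have
\begin{equation}\label{fs}
\|f_k\|\le\frac{w}{\bl}\le\frac{\|E\|}{\bl},\qquad |s|\le\frac{w^2}{\bl}\le\min\Big\{\frac{\delta}{144},\ \|E\|\Big\}.
\end{equation}
By the definition of $R_k$, we have $Pf_k=0$ and $(A-\lambda_k)f_k=-QEu_k$. Therefore
\[
h=PEu_k-su_k+Ef_k-sf_k .
\]

For a near index $i$, this gives
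\[
u_i^Th=\begin{cases}u_k^TEu_k,& i=k,\\[2pt] u_i^TEu_k+u_i^TER_kEu_k,& i\ne k.\end{cases}
\]
Each of these $r$ numbers is at most $x+y$ in absolute value, so $\|Ph\|\le\rel$. The far part of $h$ is $Qh=Q(E-s)f_k$, so \eqref{fs} and \eqref{hyp} give
\[
\kappa\|Qh\|\le 2\|E\|\,\frac{\kappa w}{\bl}\le\frac{\delta}{6\sqrt r}\cdot\frac{\|E\|}{\bl}.
\]

Apply Lemma \ref{lem:sin} with $\theta=\lambda_k+s$ and $v=u_k+f_k$. As $\|Wh\|\le\|Ph\|+\kappa\|Qh\|$, we obtain
\begin{equation}\label{corrected}
\|(I-\tilde\Pi_S)(u_k+f_k)\|\le 3\sqrt2\,\frac{\rel}{\delta}+\frac1{\sqrt{2r}}\,\frac{\|E\|}{\bl}.
\end{equation}
Together with the bound on $\|f_k\|$ in \eqref{fs}, this yields
\begin{equation}\label{single}
\|(I-\tilde\Pi_S)u_k\|\le 3\sqrt2\,\frac{\rel}{\delta}+2\,\frac{\|E\|}{\bl}\qquad\text{for every } k\in S .
\end{equation}
Finally, $\Pi_S$ and $\tilde\Pi_S$ both have rank $p$, so
\[
\|\tilde\Pi_S-\Pi_S\|_F^2=2p-2\tr(\tilde\Pi_S\Pi_S)=2\sum_{k\in S}\|(I-\tilde\Pi_S)u_k\|^2 .
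\]
Thus $\|\tilde\Pi_S-\Pi_S\|_F$ is at most $\sqrt{2p}$ times the right-hand side of \eqref{single}. Since $2\sqrt2<3$, this proves \eqref{mainbound}. \qed

\section{Proofs of the main lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:res}}
We have $\|PEP\|\le\|PEP\|_F\le rx$ and $\|PEQ\|\le\|PE\|_F\le\sqrt r\,w$. Write
\[
WEW=(PEP+\kappa^2QEQ)+\kappa(PEQ+QEP).
\]
The first summand is block diagonal and the second is block off-diagonal. By \eqref{hyp}, each has norm at most $\delta/12$, so $\|WEW\|\le\delta/6$.

The symmetric matrix $W(A-z)W$ has eigenvalues $\lambda_i-z$ for $i\in N$ and $\kappa^2(\lambda_j-z)$ for $j\notin N$. Since $z$ is safe, all of them have absolute value at least $\delta/2$. Consequently, for $0\le t\le1$, the matrix
\[
B_t:=W(A+tE-z)W
\]
satisfies $\|B_tv\|\ge(\delta/2-\delta/6)\|v\|=\frac\delta3\|v\|$ for all $v$.

It follows that $z$ is not an eigenvalue of $A+tE$ for any $t\in[0,1]$. The $i$th largest eigenvalue of $A+tE$ moves continuously from $\lambda_i$ to $\tilde\lambda_i$, so the first claim follows from the intermediate value theorem. The second follows from $(\tilde A-z)^{-1}=WB_1^{-1}W$, $\|B_1^{-1}\|\le3/\delta$ and $\|W\|\le1$. \qed

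\subsection{Proof of Lemma \ref{lem:sin}}
Let $(a,b)$ be the connected component of $\{z\in\mathbb R:\dist(z,\Lambda_S)<\delta/2\}$ that contains $\lambda_k$. It also contains $\theta$. Every point of $[a,b]$ is within $\delta/2$ of $\Lambda_S$. It is therefore at distance at least $\delta/2$ from each $\lambda_j$ with $j\notin S$, and at distance at least $\bl-\delta/2\ge\bl/2$ from each $\lambda_j$ with $j\notin N$. Since $a$ and $b$ are at distance exactly $\delta/2$ from $\Lambda_S$, both are safe.

Let $j\notin S$. As $\lambda_j\notin[a,b]$, Lemma \ref{lem:res} gives $\tilde\lambda_j\notin[a,b]$. So $\tilde\lambda_j$ is closer to one of $a,b$ than to $\theta$. With $h:=(\tilde A-\theta)v$, we conclude that
\begin{align*}
\|(I-\tilde\Pi_S)v\|^2=\sum_{j\notin S}\frac{(\tilde u_j^Th)^2}{(\tilde\lambda_j-\theta)^2}
&\le\sum_{j=1}^n\bigg[\frac{(\tilde u_j^Th)^2}{(\tilde\lambda_j-a)^2}+\frac{(\tilde u_j^Th)^2}{(\tilde\lambda_j-b)^2}\bigg]\\
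&=\|(\tilde A-a)^{-1}h\|^2+\|(\tilde A-b)^{-1}h\|^2\le\frac{18}{\delta^2}\,\|Wh\|^2,
\end{align*}
where the last step is Lemma \ref{lem:res}. \qed

\medskip
This completes the proofs of Theorems \ref{thm:main} and \ref{thm:TV}.

\section{Extension: removing $\sqrt p$ from the second term}\label{sec:ext}

In the operator norm, the factor $\sqrt p$ in front of $\|E\|/\bl$ is unnecessary. For this refinement only, we use two standard facts from \cite[Chapter VII]{Bhatia}.
\begin{itemize}
\item Orthogonal projections $\Pi,\Pi'$ of equal rank satisfy $\|\Pi'-\Pi\|=\|(I-\Pi')\Pi\|$.
\item If the spectra of symmetric matrices $H$ and $K$ are at distance at least $d>0$, then $\|X\|\le\frac{\pi}{2d}\|XH-KX\|$ for every matrix $X$ of compatible size.
\end{itemize}

\begin{corollary}
Under Assumption $\mathbf{D0}$,
\[
\|\tilde\Pi_S-\Pi_S\|\le5\sqrt p\,\frac{\rel}{\delta}+12\,\frac{\|E\|}{\bl}.
\]
\end{corollary}

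\begin{proof}
The claim is trivial unless $\|E\|\le\bl/12$, so we may use the estimates of Section \ref{sec:proof}. Let $X:=\sum_{k\in S}f_ku_k^T$. Then $X=QX\Pi_S$ and $XA-AX=QE\Pi_S$. The second fact, applied to the restrictions of $A$ to the ranges of $\Pi_S$ and $Q$, gives $\|X\|\le\pi\|E\|/(2\bl)$. By the first fact, \eqref{corrected} and $p\le r$,
\[
\|\tilde\Pi_S-\Pi_S\|\le\|(I-\tilde\Pi_S)(\Pi_S+X)\|_F+\|X\|\le3\sqrt{2p}\,\frac{\rel}{\delta}+\Big(\frac1{\sqrt2}+\frac\pi2\Big)\frac{\|E\|}{\bl}.\qedhere
\]
\end{proof}

\end{document}
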